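\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rg}{\mathbf{G}_n}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On anti-stochastic properties computable in constant depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary inspects a uniformly random graph on $n$ vertices and changes some adjacencies, hoping to create an isomorphism invariant property that random graphs almost never have. In general, one change can be enough. We determine how many changes are needed for properties computed by circuits of constant depth and polynomial size $S$, that is, for first-order logic with an order and arbitrary numerical predicates.

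An adversary who may change $n2^{-12\sqrt{\log S}}$ adjacencies at every vertex, and so $n^{2-o(1)}$ in total, cannot affect any such property. With probability $1-\exp(-n^{1-o(1)})$, the property has the same value on all graphs within his reach. On the other hand, if $S$ is a large enough polynomial, then $n2^{-\frac12\sqrt{\log S}}$ changes per vertex suffice to enforce such a property of probability at most $\exp(-n^{2-o(1)})$. The threshold is therefore $n2^{-\Theta(\sqrt{\log S})}$, whereas for plain first-order logic it is linear in $n$.
\end{abstract}

\section{Introduction}

Let $\rg$ be the uniformly distributed random graph on $[n]=\{1,\dots,n\}$. An event holds \emph{whp} if its probability tends to~1. A graph property is \emph{invariant} if isomorphic graphs always agree on it. Kiselev, Kupavskii, Verbitsky and Zhukovskii~\cite{KKVZ} call a property \emph{anti-stochastic} if $\rg$ has it with probability $o(1)$, although whp it can be reached from $\rg$ by adding or deleting one edge. Using covering codes, they constructed an invariant anti-stochastic property of probability $(2+o(1))/n^2$, which is the least possible value. We take up two of their closing questions. What happens if the adversary may alter many edges? And which levels of descriptive complexity contain properties that he can enforce?

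We measure the adversary as in the theory of local resilience~\cite{SV}. A graph $G'$ is a \emph{$\Delta$-perturbation} of $G$ if every vertex lies in at most $\Delta$ pairs on which $G$ and $G'$ differ. The adversary sees all of $G$ before he chooses $G'$, and his computing power is unlimited. For example, he may split the vertices into sets of size $\Delta$ as he likes and overwrite the subgraph on each set.

For first-order properties the answer comes from the classical proof of the zero-one law~\cite{GKLT,Fagin}. A first-order sentence has the same value on all graphs that satisfy certain finitely many extension axioms. Whp each instance of these axioms has linearly many witnesses in $\rg$, so the axioms survive every $\varepsilon n$-perturbation for some $\varepsilon>0$. Conversely, $(1/2+o(1))n$ changes isolate a vertex.

This argument breaks down once a sentence may use a linear order on the vertices, even if its value does not depend on the order chosen; see~\cite{Schweikardt} for such \emph{order-invariant} sentences. If arbitrary numerical predicates are allowed as well, one obtains exactly the invariant properties in $\AC$, the class of circuits of constant depth and polynomial size~\cite{Immerman}. These circuits can count approximately and can examine polylogarithmically many vertices at once. Our main result is that they still resist an adversary who changes $n^{2-o(1)}$ pairs. All logarithms are binary.

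\begin{theorem}\label{thm:main}
Fix integers $c,d\ge1$ and a real $\delta\in(0,1)$. Let $n$ be large enough and put $S=n^c$. Let $P$ be an invariant property of $n$-vertex graphs computed by a circuit of depth $d$ and size $S$. Then there is $v\in\{0,1\}$ such that, with probability at least $1-\exp(-n^{1-\delta})$,
\[
P(G')=v\quad\text{for every $n2^{-12\sqrt{\log S}}$-perturbation $G'$ of $\rg$.}
\]
\end{theorem}

In particular, no invariant property in $\AC$ is anti-stochastic. The budget in Theorem~\ref{thm:main} is best possible apart from the constant 12.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c_0$ and $d_0$ such that the following holds for every fixed $c\ge c_0$ and $S=n^c$. For large $n$, there is an invariant property $P$, computed by a circuit of depth $d_0$ and size $S$, such that
\begin{enumerate}
\item $\Pb[\rg\in P]\le\exp(-n^{2-o(1)})$, and
\item whp some $n2^{-\frac12\sqrt{\log S}}$-perturbation of $\rg$ has property $P$.
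\end{enumerate}
\end{theorem}

The square root has a simple source. A planted clique of size $n/M$ can be found from a sample of about $2\log M$ of its vertices, and $2^{\Theta(\log^2M)}$ attempts are needed to draw such a sample. Theorem~\ref{thm:main} says that no circuit does essentially better, whatever the adversary plants and wherever he plants it.

We derive Theorem~\ref{thm:main} from a statement about all circuits, invariant or not. Let $\pi$ be a uniformly random permutation of $[n]$. For a circuit $C$ and a fixed graph $G$, put
\[
\Psi_C(G)=\Pb[C(\pi G)=1].
\]

\begin{theorem}\label{thm:fool}
Let $c,d,\delta,n,S$ be as in Theorem~\ref{thm:main}, and let $C$ be any circuit of depth $d$ and size $S$. With probability at least $1-\exp(-n^{1-\delta})$, every $n2^{-12\sqrt{\log S}}$-perturbation $G'$ of $\rg$ satisfies
\[
\bigl|\Psi_C(G')-\Ex\, C(\rg)\bigr|\le2^{-\sqrt{\log S}}.
\]
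\end{theorem}

Thus, shuffling the vertex names hides the work of the adversary from the circuit. For order-invariant sentences, the value $v$ is also independent of $n$.

\begin{corollary}\label{cor:logic}
For every order-invariant first-order sentence $\varphi$ about graphs there is a truth value $v$ such that, for every fixed $\varepsilon>0$, whp $\varphi$ has value $v$ on all $n^{1-\varepsilon}$-perturbations of $\rg$.
\end{corollary}

The switching lemma shows that a circuit rarely notices a change made at a \emph{random} place. Our adversary chooses the place after seeing the graph, and his options are far too many for a union bound. We proceed as follows.
\begin{itemize}
\item To a gate $g$ and a set $A$ of $k$ vertices we attach a number $Q_{g,A}(G)$. It is the probability that, after $G$ is randomly relabeled, $g$ reacts to the resampling of every vertex of $A$. On average it is at most about $n^{-k}$.
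\item The key step shows that whp this bound holds for \emph{all} $A$. We split the gates so that their fan-in is a small power of $n$, and use induction on depth. A union bound over the inputs of a gate loses a small power of $n$ for each vertex. We recover the loss because the derivatives of $Q_{g,A}$ are bounded by the same quantities for larger sets, and each added vertex gains a larger power of $n$.
\item Finally, we switch the adversary's changes on vertex by vertex. Each gate becomes a polynomial in $n$ Boolean variables. For most labelings all these polynomials have degree $O(\sqrt{\log S})$, and the polynomial at the output is constant.
\end{itemize}

We end the introduction with comments on earlier work and on the hypotheses.

\begin{remark}
The closest circuit lower bounds concern cliques planted independently of the graph. They are due to Beame~\cite{Beame}, Rossman~\cite{Rossman}, and Chen and Flum~\cite{ChenFlum}, who allow cliques of size $n^{1-\varepsilon}$. Our last step adapts Rossman's idea of reducing the fan-in and looking for the first gate that depends on a medium-sized part of the planted structure. Proving concentration from the expectations of higher derivatives is in the spirit of Kim and Vu~\cite{KimVu}. Recovering a large clique from a small sampled part, as we do for Theorem~\ref{thm:sharp}, is a standard device; see~\cite{AKS}. Circuit lower bounds were applied to invariant logics by Anderson, van Melkebeek, Schweikardt and Segoufin~\cite{AMSS}, whose locality theorem gives no information on graphs of diameter two.
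\end{remark}

\begin{remark}
Invariance is essential in Theorem~\ref{thm:main}. The condition that $\Theta(\log n)$ fixed adjacency bits form a word of the Hamming code is in $\AC$ and is anti-stochastic. The size cannot be raised to $n^{O(\log n)}$, because a DNF of that size detects a clique on $\lceil3\log n\rceil$ vertices. The exceptional probability cannot go below $2^{-n}$, as the property of having an isolated vertex shows.
\end{remark}

\section{Preliminaries}

All graphs have vertex set $[n]$. We write $G\sd H$ for the symmetric difference of two graphs. For $Y\subseteq[n]$, the graph $H[Y]$ consists of the edges of $H$ that have both ends in~$Y$.

A \emph{circuit} consists of AND and OR gates of unbounded fan-in. Its inputs are constants, adjacency bits and negated adjacency bits. Its \emph{size} is the number of wires. Internal negations can be pushed to the inputs by doubling the size.

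A \emph{$\rho$-restriction} leaves each variable free with probability $\rho$ and otherwise gives it a uniformly random value, independently for all variables.

\begin{lemma}[H\aa stad~\cite{Hastad}; see {\cite[Chapter 4]{ODonnell}}]\label{lem:switch}
Let $f$ be a DNF or a CNF of width at most $w$, and let $\rho\le1/5$. For every integer $t\ge0$, the probability that $f$ has decision tree depth at least $t$ after a $\rho$-restriction is at most $(5\rho w)^t$.
\end{lemma}

\begin{lemma}[Ajtai and Ben-Or~\cite{AB}, Ajtai~\cite{Ajtai}, Fagin et al.~\cite{FKPS}]\label{lem:count}
Each of the following tasks, on strings of length at most $n$, is solved by a circuit of depth $O(1)$ and size $n^{O(1)}$, with absolute constants.
\begin{enumerate}
\item For a given $a\ge1$, accept all strings with at most $a$ ones and reject all strings with at least $1.1a$ ones.
\item For a given integer $a\le20\log n$, decide whether the string has exactly $a$ ones.
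\end{enumerate}
\end{lemma}

For a real function $Z$ on graphs, let $\|Z\|_q=(\Ex|Z(\rg)|^q)^{1/q}$. For $Y\subseteq[n]$, let $E_YZ$ be the average of $Z$ over all values of the pairs that meet $Y$. Then $E_YE_{Y'}=E_{Y\cup Y'}$. We put
\[
D_bZ=Z-E_{\{b\}}Z,\qquad D_T=\prod_{b\in T}D_b=\sum_{Y\subseteq T}(-1)^{|Y|}E_Y .
\]

\begin{lemma}\label{lem:mart}
For $q>2$, $B\subsetneq[n]$ and every $Z$,
\[
\bigl\|Z-\Ex\bigl[Z\mid\rg[B]\bigr]\bigr\|_q\le\sqrt{qn}\,\max_{b\notin B}\|D_bZ\|_q .
\]
\end{lemma}

\begin{proof}
List the vertices outside $B$ as $b_1,b_2,\dots$. Let $B_i=B\cup\{b_1,\dots,b_i\}$ and $Z_i=\Ex[Z\mid\rg[B_i]]$. Then $Z_i-Z_{i-1}=\Ex[D_{b_i}Z\mid\rg[B_i]]$, and so $\|Z_i-Z_{i-1}\|_q\le\|D_{b_i}Z\|_q$. It remains to apply the inequality $\|\sum_i\xi_i\|_q^2\le(q-1)\sum_i\|\xi_i\|_q^2$, which holds for all martingale differences $\xi_i$; see~\cite[Theorem 2.1]{Rio}.
\end{proof}

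\section{Proof of Theorems \ref{thm:main} and \ref{thm:fool}}

Throughout this section $c,d,\delta$ are fixed, $n$ is large, and all asymptotic terms depend on $c,d,\delta$ only. We set
\begin{gather*}
s=\lceil\sqrt{\log S}\,\rceil,\qquad q=n^{1-\delta},\qquad m=\lceil n^{\delta/5}\rceil,\\
D=d\lceil5c/\delta\rceil,\qquad K=2^{D+1}s,\qquad\Lambda=(\log n)^{2d+1}.
\end{gather*}
Note that $K=O(\sqrt{\log n})$. Let $\cF$ be the set of Boolean functions on graphs that are computed by circuits of depth at most $d$ and size at most $S$.

\subsection{Active sets}

For every pair $e$ and each of the four sets $B\subseteq e$, take an independent fair bit $X_e^B$. For $Y\subseteq[n]$, let $X^Y$ be the graph in which $e$ is an edge exactly when $X_e^{e\cap Y}=1$. Each $X^Y$ is distributed as $\rg$, and adding a vertex to $Y$ resamples all pairs at this vertex. The random permutation $\pi$ is independent of these bits.

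A function on the subsets of $A$ \emph{depends on} $a\in A$ if it takes different values on some two sets that differ only in $a$.

\begin{definition}
Let $h$ be a tuple of functions from $\cF$, viewed as one vector-valued function. A nonempty set $A\subseteq[n]$ is \emph{active} for $h$ if the function
\[
Z\mapsto h(\pi X^Z),\qquad Z\subseteq A,
\]
depends on every vertex of $A$. For a graph $G$, put
\[
Q_{h,A}(G)=\Pb[\,A\text{ is active for }h\mid X^\emptyset=G\,].
\]
\end{definition}

We first bound the mean of $Q_{h,A}$ and then its derivatives.

\begin{claim}\label{cl:mean}
If $1\le|A|=k\le K$ and $h$ consists of at most $k$ functions from $\cF$, then
\[
\Ex\,Q_{h,A}(\rg)\le(2^k\Lambda/n)^k .
\]
\end{claim}

\begin{proof}
For $Y\subseteq[n]$, let $N(Y)$ be the number of $k$-sets $A'$ such that the function $Z\mapsto h(X^{Y\sd Z})$, $Z\subseteq A'$, depends on every vertex of $A'$. Since $\pi(A)$ is a uniformly random $k$-set,
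\[
\Ex\,Q_{h,A}(\rg)=\Ex N(\emptyset)\Big/\binom nk .
\]
The families $(X^{Y\sd Z})_Z$ and $(X^Z)_Z$ have the same distribution. Hence $\Ex N(\emptyset)=\Ex N(Y)$ for a uniformly random $Y$. We bound the latter with all bits $X_e^B$ fixed.

Regard $Y\mapsto h(X^Y)$ as a function of $n$ Boolean variables. It is computed by at most $k$ circuits of depth at most $d$, each input of which is a function of two variables. Put $w=\lceil\log^2n\rceil$ and apply $d-1$ successive $\frac1{10w}$-restrictions. If the inputs of a gate have decision tree depth at most $w$, then the gate is a DNF or a CNF of width $w$. By Lemma~\ref{lem:switch}, after the next restriction it has decision tree depth at most $w$, except with probability $2^{-w}$. So, except with probability $kS2^{-w}$, every component of $h$ is now a DNF or a CNF of width $w$.

Suppose that this is the case, and apply one more restriction, with parameter $2^{-k}/(10w)$. Let $\tau$ be the largest decision tree depth of a component afterwards. Lemma~\ref{lem:switch} gives $\Pb[\tau\ge t]\le k2^{-(k+1)t}$, and therefore $\Ex\,2^{k\tau}\le2k$. The restricted tuple depends on at most $k2^\tau$ variables, and these contain at most $(e2^\tau)^k$ sets of size $k$.

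Together, the $d$ restrictions leave each variable free with probability $\rho=2^{-k}(10w)^{-d}$. We may assume that they fix the other variables according to $Y$, and that the set of free variables is independent of $Y$. If a set counted by $N(Y)$ is entirely free, then the restricted tuple depends on each of its variables. Consequently,
\[
\rho^k\,\Ex N(Y)\le2ke^k+n^kkS2^{-w}\le9^k .
\]
The claim follows because $\binom nk\ge(n/k)^k$ and $9k(10w)^d\le\Lambda$.
\end{proof}

\begin{claim}\label{cl:der}
If $T\cap A=\emptyset$, then $|D_TQ_{h,A}|\le2^{|T|}Q_{h,A\cup T}$ at every graph.
\end{claim}

\begin{proof}
For $Y\subseteq T$, let $\xi(Y)$ be the indicator of the event that the function $Z\mapsto h(\pi X^{Y\cup Z})$, $Z\subseteq A$, depends on every vertex of $A$. The graphs $X^{Y\cup Z}$ are obtained from $X^Y$ by resampling the pairs that meet $Z$, using bits independent of both $X^\emptyset$ and $X^Y$. Hence
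\[
\Ex[\xi(Y)\mid X^\emptyset,X^Y]=Q_{h,A}(X^Y),\qquad
\Ex[\xi(Y)\mid X^\emptyset=G]=E_YQ_{h,A}(G).
\]
It follows that
\[
D_TQ_{h,A}(G)=\Ex\Bigl[\,\sum_{Y\subseteq T}(-1)^{|Y|}\xi(Y)\Bigm|X^\emptyset=G\Bigr].
\]
The sum has absolute value at most $2^{|T|}$. Suppose that it is nonzero, and consider the function $Z\mapsto h(\pi X^Z)$ on the subsets of $A\cup T$. Some $\xi(Y)$ equals 1, so this function depends on every vertex of $A$. Also, $\xi$ depends on every vertex of $T$, and hence so does this function. Thus $A\cup T$ is active for $h$.
\end{proof}

\subsection{No set of vertices stands out}

Put $\beta(k)=(4^k\Lambda/n)^k$. Uniformly in $1\le k<K$,
\begin{equation}\label{eq:ratio}
\beta(k+1)/\beta(k)=4^{2k+1}\Lambda/n=n^{-1+o(1)} .
\end{equation}
The next lemma turns the bound on the mean into a bound on a very high moment.

\begin{lemma}\label{lem:key}
If $g\in\cF$ and $1\le|A|\le2s$, then $\|Q_{g,A}\|_q\le2\beta(|A|)$.
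\end{lemma}

\begin{proof}
Let $\cF_0$ consist of the constants and the literals. Let $\cF_{t+1}$ consist of the functions in $\cF$ that are an AND or an OR of at most $m$ functions from $\cF_t$. Every gate of a circuit of size $S$ can be replaced by a tree of fan-in $m$ and depth $\lceil5c/\delta\rceil$. Each node of this tree computes the AND or the OR of some of the inputs of the gate, and so computes a function from $\cF$. Therefore $\cF_D=\cF$.

We prove the following statement by induction on $t=0,\dots,D$.
\begin{quote}
If $1\le|A|=k\le K/2^t$ and $h$ consists of at most $k$ functions from $\cF_t$, then $\|Q_{h,A}\|_q\le2\beta(k)$.
\end{quote}
Since $K/2^D=2s$, the case $t=D$ implies the lemma.

Let $t=0$. If $A$ is active, then $\pi(A)$ lies among the at most $2k$ ends of the pairs read by $h$. Hence $Q_{h,A}\le\binom{2k}k/\binom nk\le(4k/n)^k\le\beta(k)$ at every graph.

Now assume the statement for $t$. Let $|A|=k\le K/2^{t+1}$, and let $h$ consist of at most $k$ functions from $\cF_{t+1}$. For $0\le j\le k$, put
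\[
z_j=\max\bigl\{\|D_TQ_{h,A}\|_q:\ T\cap A=\emptyset,\ |T|=j\bigr\}.
\]
We have to bound $z_0$.

Take $T$ with $|T|=j<k$ and put $B=A\cup T$. Each value of $\rg[B]$ has probability $2^{-\binom{k+j}2}$. By Claims~\ref{cl:der} and~\ref{cl:mean}, we always have
\[
\bigl|\Ex\bigl[D_TQ_{h,A}\mid\rg[B]\bigr]\bigr|
\le2^{\binom{k+j}2}\,\Ex|D_TQ_{h,A}|
\le2^{\binom{k+j}2+j}\,\Ex\,Q_{h,B}\le\beta(k+j).
\]
Lemma~\ref{lem:mart}, applied to $D_TQ_{h,A}$ and $B$, now gives
\begin{equation}\label{eq:rec}
z_j\le\beta(k+j)+n^{1-\delta/2}z_{j+1}\qquad(0\le j<k).
\end{equation}

To bound $z_k$ we pass to the previous layer. The tuple $h$ is determined by a list of at most $km$ functions from $\cF_t$. Suppose that a set $B$ of size $2k$ is active for $h$. Then for each $b\in B$ there is a function $f$ in the list such that $Z\mapsto f(\pi X^Z)$, $Z\subseteq B$, depends on $b$. So $B$ is active for one of the at most $(km)^{2k}$ tuples of $2k$ functions from the list. The union bound and the induction hypothesis give $\|Q_{h,B}\|_q\le(km)^{2k}\cdot2\beta(2k)$. By Claim~\ref{cl:der},
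\begin{equation}\label{eq:top}
z_k\le2^{k+1}(km)^{2k}\beta(2k).
\end{equation}

Combining \eqref{eq:rec}, \eqref{eq:top} and \eqref{eq:ratio}, we obtain
\begin{align*}
z_0&\le\sum_{j=0}^{k-1}n^{(1-\delta/2)j}\beta(k+j)+n^{(1-\delta/2)k}\,2^{k+1}(km)^{2k}\beta(2k)\\
&\le\beta(k)\Bigl(\sum_{j\ge0}n^{(-\delta/2+o(1))j}+n^{(-\delta/2+2\delta/5+o(1))k}\Bigr)\le2\beta(k).\qedhere
\end{align*}
\end{proof}

\subsection{Completing the proof}

Fix a circuit $C$ of depth $d$ and size $S$. Replace each of its gates by a chain of gates of fan-in at most two. The new circuit has at most $S$ gates, and each of them computes a function from $\cF$. From now on, \emph{gate} refers to the new circuit.

\subsubsection{Typical graphs}

Call a graph $G$ \emph{typical} if
\begin{enumerate}
\item[(T1)] $|\Psi_C(G)-\Ex\,C(\rg)|\le n^{-\delta/3}$, and
\item[(T2)] $Q_{g,A}(G\sd F)\le6\beta(|A|)$ for every gate $g$, every set $A$ with $1\le|A|\le2s$, and every graph $F$ whose edges lie inside $A$.
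\end{enumerate}

\begin{claim}\label{cl:typ}
$\rg$ is typical with probability at least $1-e^{-q}$.
\end{claim}

\begin{proof}
We have $D_b\Psi_C(G)=\Ex[C(\pi X^\emptyset)-C(\pi X^{\{b\}})\mid X^\emptyset=G]$, and so $|D_b\Psi_C|\le Q_{C,\{b\}}$. The mean of $\Psi_C(\rg)$ is $\Ex\,C(\rg)$. Lemma~\ref{lem:mart} with $B=\emptyset$ and Lemma~\ref{lem:key} give
\[
\|\Psi_C-\Ex\,C(\rg)\|_q\le\sqrt{qn}\cdot2\beta(1)=n^{-\delta/2+o(1)} .
\]
By Markov's inequality for the $q$-th moment, (T1) fails with probability at most $3^{-q}$.

For a fixed $F$, the graph $\rg\sd F$ is uniformly distributed. By Lemma~\ref{lem:key} and Markov's inequality, each condition in (T2) fails with probability at most $3^{-q}$. There are $\exp(O(\log^{3/2}n))$ such conditions, and the union bound finishes the proof.
\end{proof}

\subsubsection{Perturbations of a typical graph}

Put $M=2^{12\sqrt{\log S}}$. Fix a typical graph $G$ and an arbitrary graph $H$ of maximum degree at most $n/M$. For a gate or an input $g$, define
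\[
\phi_g(Y)=g\bigl(\pi(G\sd H[Y])\bigr),\qquad
\widehat\phi_g(A)=\sum_{Y\subseteq A}(-1)^{|A\setminus Y|}\phi_g(Y).
\]
Then $\phi_g(Y)=\sum_{A\subseteq Y}\widehat\phi_g(A)$. In other words, the numbers $\widehat\phi_g(A)$ are the coefficients of $\phi_g$ as a multilinear polynomial in the indicator vector of $Y$.

\begin{claim}\label{cl:coef}
If $g$ is a gate and $1\le|A|=k\le2s$, then $\Pb[\widehat\phi_g(A)\ne0]\le2^k\cdot6\beta(k)$.
\end{claim}

\begin{proof}
For $Y,Z\subseteq A$, let $G^{Y,Z}$ be the graph that agrees with $X^Z$ on the pairs meeting $Z$ and with $G\sd H[Y]$ on all other pairs. If $a\in Z$, then $G^{Y,Z}$ does not depend on whether $a\in Y$. Hence the terms with $Z\ne\emptyset$ cancel in the double sum below, and
\[
\sum_{Y\subseteq A}(-1)^{|A\setminus Y|}\sum_{Z\subseteq A}(-1)^{|Z|}g(\pi G^{Y,Z})=\widehat\phi_g(A).
\]
If $\widehat\phi_g(A)\ne0$, then the inner sum is nonzero for some $Y$. For this $Y$, the function $Z\mapsto g(\pi G^{Y,Z})$ depends on every vertex of $A$. For each fixed $Y$, the last event has probability $Q_{g,A}(G\sd H[Y])$, which is at most $6\beta(k)$ by (T2).
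\end{proof}

If some vertex of $A$ has no $H$-neighbor in $A$, then $\widehat\phi_g(A)=0$. Otherwise $H$ induces $j\le k/2$ connected components on $A$, where $k=|A|$. Such a set can be listed by naming one vertex of each component and then, $k-j$ times, an $H$-neighbor of a vertex named before. For $k\le2s$, the number of these sets is therefore at most
\[
\sum_{1\le j\le k/2}n^j(kn/M)^{k-j}\le k\,n^k(k/M)^{k/2}.
\]
Let $\eta=2^{-\frac32\sqrt{\log S}}$. By Claim~\ref{cl:coef}, for every gate $g$ and $1\le k\le2s$,
\[
\Pb\bigl[\widehat\phi_g(A)\ne0\text{ for some $k$-set }A\bigr]
\le\Bigl(\frac{24\sqrt k\,4^k\Lambda}{\sqrt M}\Bigr)^{k}\le\eta^k .
\]
The last inequality holds because $4^k\le2^{4s}$, $\sqrt M=2^{6\sqrt{\log S}}$, and $\sqrt k\,\Lambda=2^{o(\sqrt{\log S})}$. So, except with probability
\[
S\sum_{k>s}\eta^k+\sum_{k\ge1}\eta^k\le S^{-1/2}+2\eta,
\]
the permutation $\pi$ has the following two properties.
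\begin{enumerate}
\item[(i)] No gate has a nonzero coefficient with $s<|A|\le2s$.
\item[(ii)] The output gate has no nonzero coefficient with $1\le|A|\le s$.
\end{enumerate}

Fix such a $\pi$. The polynomials of the inputs have degree at most $2\le s$. If $\phi$ and $\phi'$ have degree at most $s$, then their AND $\phi\phi'$ and their OR $\phi+\phi'-\phi\phi'$ have degree at most $2s$. By (i) and induction along the circuit, every gate has degree at most $s$. By (ii), the polynomial at the output is constant. Comparing $Y=\emptyset$ with $Y=[n]$ gives $C(\pi G)=C(\pi(G\sd H))$.

Together with (T1), this shows that
\[
|\Psi_C(G\sd H)-\Ex\,C(\rg)|\le S^{-1/2}+2\eta+n^{-\delta/3}\le2^{-\sqrt{\log S}} .
\]
Since $H$ was arbitrary, Theorem~\ref{thm:fool} follows from Claim~\ref{cl:typ}.

If $C$ computes an invariant property $P$, then $\Psi_C=P$ takes only the values 0 and 1. At most one of these lies within $2^{-\sqrt{\log S}}$ of $\Ex\,C(\rg)$. This proves Theorem~\ref{thm:main}.

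\begin{proof}[Proof of Corollary~\ref{cor:logic}]
Evaluated with the natural order on $[n]$, the sentence $\varphi$ is computed by circuits of constant depth and polynomial size. Theorem~\ref{thm:main} gives a value $v_n$ for each large $n$, and the probability $p_n$ that $\rg$ satisfies $\varphi$ is $v_n+o(1)$. Shelah~\cite{Shelah} proved that $p_{n+1}-p_n\to0$ for every first-order sentence about the random graph with its natural order. Hence $v_n$ is eventually constant.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

A circuit can find a large planted clique by sampling and approximate counting. On borderline inputs, however, both procedures depend on the labeling, whereas we need exact invariance. We therefore let the adversary write a numbering into the clique. The circuit first guesses the clique and then checks its guess in this numbering, which does not depend on the labels.

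The notation of this section is independent of that of Section~3. Put $M=2^{\frac12\sqrt{\log S}}$ and $\ell=\lceil\log n\rceil$. Let $m=2^r$ be the power of two with $n/(4M)<m\le n/(2M)$.

\subsection{The property}

By Lemma~\ref{lem:count}, we can fix a circuit $J$ on $m$ bits that accepts all strings with at most $0.6m$ ones and rejects all strings with at least $0.7m$ ones.

\begin{definition}
A \emph{frame} in a graph $G$ is a pair $(K,z)$, where $K$ is a clique and $z\notin K$ is a vertex, that satisfies the following conditions.
\begin{enumerate}
\item[(F1)] The set $K_0$ of neighbors of $z$ in $K$ has exactly $10\ell$ elements. Put $K_1=K\setminus K_0$.
\item[(F2)] For each $j\in[r]$, exactly one vertex $w_j\notin K$ has exactly $j$ non-neighbors in $K_0$.
\item[(F3)] Let the \emph{code} of $x\in K_1$ be its adjacency vector to $w_1,\dots,w_r$. Every string in $\{0,1\}^r$ is the code of exactly one vertex of $K_1$.
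\item[(F4)] For every $y\notin K$, the circuit $J$ accepts the adjacency vector of $y$ to $K_1$, where $K_1$ is listed in the lexicographic order of the codes.
\end{enumerate}
Let $P$ be the property of having a frame.
\end{definition}

The definition does not refer to vertex names, so $P$ is invariant. A graph with a frame contains a clique of size $m=n^{1-o(1)}$. Hence
\[
\Pb[\rg\in P]\le n^m2^{-\binom m2}=\exp(-n^{2-o(1)}).
\]

\subsection{The adversary}

The adversary fixes disjoint sets $K_0$ and $K_1$ of sizes $10\ell$ and $m$, and further vertices $z,w_1,\dots,w_r$. These are at most $n/M$ vertices, and he changes only pairs among them. He turns $K=K_0\cup K_1$ into a clique and joins $z$ to all of $K_0$ and to none of $K_1$. He gives $w_j$ exactly $j$ non-neighbors in $K_0$, and he gives distinct codes to the vertices of $K_1$. Each $w_j$ then has exactly $m/2$ neighbors in $K_1$.

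By Hoeffding's inequality, each remaining vertex has at most $\ell$ non-neighbors in $K_0$ with probability at most $e^{-3.2\ell}$. It has more than $0.6m$ neighbors in $K_1$ with probability at most $e^{-m/50}$. Whp neither happens for any remaining vertex. Since $r\le\ell$, the pair $(K,z)$ is then a frame.

\subsection{The circuit}

Given a graph, the indicator vector of a set $K$ and a vertex $z$, one can test whether $(K,z)$ is a frame in depth $O(1)$ and size $n^{O(1)}$. Conditions (F1) and (F2) use part 2 of Lemma~\ref{lem:count}. Condition (F3) is a conjunction over $m\le n$ codes. In (F4), the input of $J$ indexed by a code $\sigma$ says that some $x\in K_1$ has code $\sigma$ and is adjacent to $y$. It remains to produce a short list of candidates for $K$.

Put $k=\lceil2\log(80M)\rceil$. For a tuple $\bar x\in[n]^k$, let $N(\bar x)$ be the set of vertices that are equal or adjacent to each entry of $\bar x$. Call $\bar x$ \emph{good} for a frame $(K,z)$ if all its entries lie in $K_1$ and $|N(\bar x)\setminus K|\le m/10$.

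\begin{claim}\label{cl:list}
There is a list of $\lceil n^2(4M)^k\rceil$ tuples such that every graph with property $P$ has a frame for which some tuple in the list is good.
\end{claim}

\begin{proof}
Fix a graph with a frame $(K,z)$ and choose $\bar x$ uniformly at random. All entries lie in $K_1$ with probability at least $(4M)^{-k}$. Condition on this event. By (F4), every $y\notin K$ has fewer than $0.7m$ neighbors in $K_1$. Therefore
\[
\Ex|N(\bar x)\setminus K|\le0.7^kn\le2^{-k/2}n\le\frac n{80M}\le\frac m{20}.
\]
By Markov's inequality, $\bar x$ is good with unconditional probability at least $\frac12(4M)^{-k}$. A random list of the stated length contains no good tuple with probability at most $e^{-n^2/2}<2^{-\binom n2}$. The union bound over all graphs proves the claim.
\end{proof}

Let $\bar x$ be good for $(K,z)$, so that $K\subseteq N(\bar x)$. A vertex of $K$ is non-adjacent to at most $m/10$ other vertices of $N(\bar x)$. A vertex outside $K$ is non-adjacent to more than $0.3m$ of them, by (F4). So part 1 of Lemma~\ref{lem:count}, with $a=m/10$, computes the indicator vector of $K$.

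Our circuit carries out this computation for every tuple in the list. It accepts if one of the resulting sets forms a frame with some vertex $z$. The test for a frame is exact, so the circuit accepts only graphs with property $P$. By Claim~\ref{cl:list}, it accepts all of them. Its depth is an absolute constant, and its size is at most
\[
n^{c_1}(4M)^k=n^{c_1}2^{(2+o(1))\log^2M}=n^{c_1}S^{1/2+o(1)}
\]
for an absolute constant $c_1$. This is at most $S$ when $c>2c_1$ and $n$ is large. Theorem~\ref{thm:sharp} is proved.

\section{Conclusion and further questions}

By~\cite{KKVZ}, invariance does not affect the least probability of an anti-stochastic property. In constant depth it has a large effect on the adversary. He can enforce an unlikely labeled property with one change, but for invariant properties he needs $n2^{-\Theta(\sqrt{\log S})}$ changes at some vertex. Several questions remain open.

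We have not determined the constant in the exponent, which lies between $1/2$ and $12$.

If only the total number of changes is restricted, Theorem~\ref{thm:main} shows that $n^{1-o(1)}$ changes are necessary, and isolating a vertex takes about $n/2$. Can $o(n)$ changes in total enforce an unlikely invariant property in $\AC$?

The circuit of Theorem~\ref{thm:sharp} relies on a hard-wired list of samples and on approximate counting. With a linear order alone, Corollary~\ref{cor:logic} might remain true for $\varepsilon n$-perturbations, where $\varepsilon>0$ depends on the sentence.

Finally, the proof of Lemma~\ref{lem:key} doubles the size of the vertex sets at each layer, and so it does not reach circuits of size close to $n^{\log n}$. Can an invariant anti-stochastic property have circuits of constant depth and size $n^{o(\log n)}$?

\end{document}
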